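# TRIGONOMETRIC DETERMINANTAL PROCESSES WITH FEW ZEROS: AN EXACT CRITERION FOR BEING A BLOCK FACTOR

Claude

*Autonomous unpublished manuscript*

Let $f$ be a trigonometric polynomial with values in $[0,1]$. In degree two, we show that the determinantal process of $f$ is a block factor if and only if any two zeros of $f$, and any two zeros of $1-f$, differ by a rational number. Leaving aside one symmetric configuration, we prove the same criterion in every degree when $f$ and $1-f$ have at most four zeros each. The criterion fails with six zeros, already in degree three.

**1. Introduction.** Let $f:\mathbb R/\mathbb Z\to[0,1]$ be measurable, with Fourier coefficients $\hat f(k)=\int_0^1f(x)e^{-2\pi ikx}dx$. Lyons and Steif [10] studied the stationary measure $\mathbf P^f$ on $\{0,1\}^{\mathbb Z}$ given by
$$\mathbf P^f[X_i=1\text{ for all }i\in S]=\det[\hat f(j-i)]_{i,j\in S}$$
for finite $S\subset\mathbb Z$. We compare the following two properties.

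DEFINITION 1.1. A stationary process is *$m$-dependent* if $(X_i)_{i\le0}$ and $(X_i)_{i>m}$ are independent.

DEFINITION 1.2. A process is an *$r$-block-factor* if it has the law of $(h(Y_i,\dots,Y_{i+r-1}))_{i\in\mathbb Z}$, with $h$ measurable and the $Y_i$ i.i.d. It is a *block factor* if this holds for some $r$.

Block factors are finitely dependent. The converse fails, as shown for two-block-factors in [1] and for all block lengths in [4] and [7]. Spinka [12] proved that finitely dependent processes are finitary factors of i.i.d. processes, but there the coding window may be unbounded.

If $f$ is a trigonometric polynomial of degree $m$, then $\mathbf P^f$ is $m$-dependent. Lyons and Steif asked whether it is an $(m+1)$-block-factor. Broman [3] proved this for $m=1$, and his theorem is the closest published result that we know. We show that in higher degree the answer depends on the points where $f$ touches $0$ or $1$. Call $\{x,x+\frac12\}$ an *antipodal pair*.

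THEOREM 1.3. *Let $f:\mathbb R/\mathbb Z\to[0,1]$ be a trigonometric polynomial of any degree $m\ge1$. Assume that $f$ and $1-f$ have at most four zeros each, counted with multiplicity, and that their zero sets are not both antipodal pairs. Then $\mathbf P^f$ is a block factor if and only if*

(R) *any two zeros of $f$, and any two zeros of $1-f$, differ by a rational number.*

COROLLARY 1.4. *For every $f$ of degree two, $\mathbf P^f$ is a block factor if and only if* (R) *holds.*

Indeed, in degree two the excluded configuration forces $f(x)=\sin^22\pi(x-x_0)$. This satisfies (R), and its process consists of two independent interlaced copies of a process covered by [3].

Neither the number four in the theorem nor the degree in the corollary can be increased.

THEOREM 1.5. *For each integer $\nu\ge5$, the polynomial $f(x)=\sin^4(\pi x)\sin^2(\pi(x-1/\nu))$ has degree three and satisfies* (R)*, but $\mathbf P^f$ is not a block factor.*

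Most of the work is in the sufficiency of (R). We construct an invariant polyhedral cone, which is the classical way of finding a hidden Markov chain [6]. We then make the hidden states independent at suitable markers, chosen greedily from a coloring as in [8]. The two obstructions in Section 5 are analogues of those of Berstel [2] and Karhumäki [9] for nonnegative rational series. Our blocks are long, and we do not claim the length $m+1$.

**2. Proof of Theorem 1.3: determinant estimates.** In Sections 2–4 we assume (R). The constants $c,C>0$ and $\theta<1$ depend only on $f$ and may change from line to line. We write $\asymp$ for equality up to such constants.

Put $f_1=f$, $f_0=1-f$ and $K_a(i,j)=\hat f_a(j-i)$. For a binary word $w$, let $P(w)$ be its cylinder probability. By inclusion–exclusion,
$$P(w)=\det M_w,\qquad M_w(i,j)=K_{w_i}(i,j).$$
Subwords always consist of consecutive letters, and $a^n$ denotes $n$ copies of the letter $a$.

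Write $f_a(x)=|p_a(e^{2\pi ix})|^2g_a(x)$, where $g_a>0$ and $p_a$ is monic of degree $k_a\le2$ with roots on the unit circle. If $p_a$ has distinct roots $\zeta,\zeta'$, let $q_a$ be the order of $\zeta/\zeta'$. Otherwise let $q_a=1$. Put $q=q_0q_1$. Let $\sigma$ be the shift on sequences and let $V_a=\ker p_a(\sigma)$. Define
$$\mathcal N_a(w)=\{v\in V_a:v(i)=0\text{ whenever }w_i=1-a\},\qquad \delta(w)=\dim\mathcal N_0(w)+\dim\mathcal N_1(w).$$

*A linear representation.* The equation $(K_a\phi)(i)=0$ determines $\phi(i+m)$ from the preceding $2m$ values. Let $T_a$ be the corresponding invertible companion matrix. Impose $\phi(1-m)=\dots=\phi(0)=0$ and solve $(K_{w_i}\phi)(i)=0$ successively for $i=1,\dots,\ell=|w|$. By elimination, $\det M_w$ equals $\prod_i(-1)^m\hat f_{w_i}(m)$ times the determinant of the map
$$(\phi(1),\dots,\phi(m))\mapsto(\phi(\ell+1),\dots,\phi(\ell+m)).\tag{1}$$
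So $P(w)$ is a fixed entry of a product of the matrices $(-1)^m\hat f_a(m)\Lambda^mT_a$.

Let $E$ be the real span of the functions $w\mapsto P(uw)$, where $u$ ranges over all words. We regard its elements as row vectors. Put $\alpha=P$, $(xA_a)(w)=x(aw)$ and $x\beta=x(\varnothing)$. The complexification of $E$ is a subquotient of the representation above, so $E$ is finite dimensional and the $A_a$ are invertible. With $A_w=A_{w_1}\cdots A_{w_\ell}$ and $A=A_0+A_1$, we have
$$P(w)=\alpha A_w\beta,\qquad \alpha A=\alpha,\qquad A\beta=\beta,\qquad A^m=\beta\alpha,\qquad \|A_w\|\asymp P(w).\tag{2}$$
The fourth relation is $m$-dependence. The last holds because, in suitable bases, the entries of $A_w$ are numbers $P(uwv)\le P(w)$.

The matrix $T_a$ has one Jordan block for each distinct eigenvalue. It has $m-k_a$ eigenvalues inside the unit circle and $m-k_a$ outside, and the others are the roots of $p_a^2$. The part of $\Lambda^mT_a$ with eigenvalues of largest modulus is therefore a multiple of $\Lambda^{k_a}$ of the unimodular part. The following table gives its Jordan structure and defines $\gamma_a$.

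| roots of $p_a$ | $\gamma_a$ | block sizes |
|---|---|---|
| none | 0 | 1 |
| one simple root | 1 | 2 |
| $\zeta\ne\zeta'$ | 2 | 3, 1, 1, 1 |
| one double root | 4 | 5, 1 |

Within each row the eigenvalues agree, except that in the third row two blocks of size one carry extra factors $(\zeta/\zeta')^{\pm1}$.

Widom [13] proved that the Toeplitz determinants of a smooth positive function times $\prod_j|z-\zeta_j|^{2n_j}$, for distinct unimodular $\zeta_j$, are asymptotic to $c\,n^{\sum n_j^2}G^n$. Here $c>0$ and $G$ is the geometric mean of the symbol. Thus
$$P(a^n)\sim c\,n^{\gamma_a}G_a^n.\tag{3}$$
By Jensen's formula $G_a$ is also the spectral radius of $\hat f_a(m)\Lambda^mT_a$. So the largest block survives in $E$, with eigenvalue $G_a$.

Put $\hat A=A_a/G_a$; we omit the subscript $a$ when it is clear. We obtain a projection $\Pi$, which is a polynomial in $\hat A^q$, and a nilpotent matrix $D=\Pi D$ commuting with $\hat A$, such that
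$$\hat A^q\Pi=e^{qD}\Pi,\qquad \hat AD=e^DD,\qquad\|\hat A^n(I-\Pi)\|\le C\theta^n.\tag{4}$$
Moreover $\operatorname{rank}D=\gamma$, and $\alpha D^\gamma\beta>0$ if $\gamma\ge1$. The limits
$$\alpha_a=\lim_n\alpha A_a^n/P(a^n),\qquad\beta_a=\lim_nA_a^n\beta/P(a^n)$$
exist and are fixed by $\hat A$. For $\gamma\ge1$ they are positive multiples of $\alpha D^\gamma$ and $D^\gamma\beta$.

LEMMA 2.1. *If $\mathcal N_a(w)\ne0$, then $\alpha_aA_w\beta_a=0$.*

PROOF. Identify $V_a$ with an invariant subspace of $T_a$, and let $U^\pm$ be the expanding and contracting subspaces. In each row of the table, the leading term of $\Lambda^mT_a^n$ has rank one. Its image is $\Lambda^m(V_a\oplus U^+)$, and it annihilates the exterior product of any $m$-dimensional subspace that meets $V_a\oplus U^-$ nontrivially.

A nonzero $v\in\mathcal N_a(w)$ solves $(K_{w_i}v)(i)=0$ throughout $w$. Hence the transfer matrix of $w$ takes $V_a\oplus U^+$ to a subspace meeting $V_a$ nontrivially. It follows that $P(a^nwa^n)=o(P(a^n)^2)$. □

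*An energy inequality.* For $\phi$ supported on the sites of $w$, let $\phi^a$ be its restriction to the sites with letter $a$, extended by zero. Since $K_0+K_1=I$,
$$\operatorname{Re}\langle\phi,M_w\phi\rangle=\sum_a\langle\phi^a,K_a\phi^a\rangle\ge c\,\mathcal E(\phi),\qquad\mathcal E(\phi):=\sum_a\|p_a(\sigma)\phi^a\|^2.\tag{5}$$
In particular $P(w)>0$.

Let $d\ge2$, and let $J$ be an interval of length at most $Cd$ containing a subword $z$. Write $\mathcal E_J$ for the sum of those terms of $\mathcal E$ that involve only sites of $J$. Then
$$\operatorname{dist}\big(\phi|_J,\ (\mathcal N_0(z)+\mathcal N_1(z))|_J\big)^2\le d^C\mathcal E_J(\phi).\tag{6}$$
To see this, solve the recurrence to find $v\in V_a$ within $d^C\mathcal E_J^{1/2}$ of $\phi^a$ on $J$. This $v$ is that small wherever $z$ has the letter $1-a$. Subtracting an interpolant of at most two of those values puts it in $\mathcal N_a(z)$. For two sites $i,j$, the interpolation determinant has modulus $|i-j|$ or $|(\zeta/\zeta')^{i-j}-1|$. By (R), this is bounded below whenever it is nonzero.

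If $J$ contains two consecutive sites outside $w$, the same argument gives $\|\phi|_J\|^2\le d^C\mathcal E_J(\phi)$.

LEMMA 2.2. *Let $u,v$ be nonempty words, $s=\min(|u|,|v|)$ and $d\ge2$. Let $z$ be a subword of $uv$ lying within distance $d$ of the junction.*

(i) *If $s\le d$ or $\delta(z)=0$, then $P(uv)\ge d^{-C}P(u)P(v)$.*

(ii) *If $\delta(z)\le1$, then $P(uv)\ge d^{-C}s^{-1}P(u)P(v)$.*

PROOF. The difference $M_{uv}-M_u\oplus M_v$ is bounded and is supported on the set $\Omega$ of the at most $2m$ sites next to the junction. So $P(u)P(v)/P(uv)$ is at most $C$ times the largest modulus of a minor of $\Gamma=(M_{uv}^{-1})_{\Omega\Omega}$, the empty minor included.

In case (i), we have $\|\phi|_\Omega\|^2\le d^C\mathcal E(\phi)$.

In case (ii), the distance from $\phi|_\Omega$ to a fixed line obeys that bound, and also $\|\phi|_\Omega\|^2\le d^Cs\,\mathcal E(\phi)$. For the latter, solve the recurrence from the nearer end of the word and use Cauchy–Schwarz. If $p_a$ has no double root, this bounds $\phi^a$. For a double root $\zeta$ it bounds $(\sigma-\zeta)\phi^a$, which suffices because $\phi^a$ vanishes somewhere in $z$.

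Thus $\|S^{-1}\phi|_\Omega\|^2\le d^C\mathcal E(\phi)$, where $S=I$ in case (i) and $S$ is positive with eigenvalues $\sqrt s,1,\dots,1$ in case (ii). For $\phi=M_{uv}^{-1}y$ with $y$ supported in $\Omega$, (5) gives $c\,\mathcal E(\phi)\le\|S^{-1}\phi|_\Omega\|\,\|Sy\|$. Hence $\|S^{-1}\Gamma S^{-1}\|\le d^C$. The minors of $\Gamma$ are therefore bounded by $d^C$ and $d^Cs$, respectively. □

LEMMA 2.3. *Let $d\ge2$ and $\ell=|w|\ge\max(d,2m)$. Suppose that $w$ and all its subwords of length $d$ have the same value $\delta\le1$, and that $w$ contains each letter at least twice. Then the singular values $s_1\ge s_2\ge\cdots$ of $A_w$ satisfy*
$$s_{\delta+2}\le d^Ce^{-\ell/d^C}P(w),\qquad s_2\le d^C\ell^{-2}P(w).$$

PROOF. Let $\Gamma$ be the restriction of $M_w^{-1}$ to the first $m$ and last $m$ sites, viewed as a $2\times2$ block matrix. We claim that $\Gamma=\Gamma_0+\Gamma_1+\Gamma_2$, where $\Gamma_0$ is block diagonal, $\operatorname{rank}\Gamma_1\le\delta$, and
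$$\|\Gamma_0\|\le d^C,\qquad\|\Gamma_1\|\le d^C/\ell,\qquad\|\Gamma_2\|\le d^Ce^{-\ell/d^C}.\tag{7}$$
We use a standard fact about band matrices (compare [5]). If $F$ has bandwidth $m$, $\|F\|\le C$ and $\operatorname{Re}F\ge d^{-C}$, then $|F^{-1}(i,j)|\le d^Ce^{-|i-j|/d^C}$. This follows from the series $F^{-1}=\varepsilon\sum_j(I-\varepsilon F)^j$, with $\varepsilon$ a suitable negative power of $d$.

*Case* 1: $\delta=0$. Summing (6) over windows gives $\operatorname{Re}M_w\ge d^{-C}$. So (7) holds with $\Gamma_1=0$.

*Case* 2: $\delta=1$. Some $\mathcal N_a(w)$ is spanned by a vector $v$, and $p_a$ has two distinct roots. We normalize $v$ so that $|v|\asymp1$ outside the residue class modulo $q_a$ on which it vanishes. Extend $w$ to $\mathbb Z$ by the letter $a$, and let $M$ be the resulting infinite matrix. Then $Mv=0$.

Let $I'$ consist of $1,\dots,\ell$ and the first later site where $v\ne0$. For $i\in I'$, put $b_i=1_{\{i\}}$ and $\chi_i=0$ if $v(i)=0$. Otherwise put $b_i=v1_{[i,\infty)}$ and $\chi_i=1$. The map $\tau\mapsto\phi=\sum\tau_ib_i$ identifies the hyperplane $\chi^*\tau=0$ with the sequences supported in $[1,\ell]$.

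The matrix $F(i,j)=\langle b_i,Mb_j\rangle$ is bounded and has bandwidth $m$. Indeed, $Mb_j$ is supported within distance $m$ of $j$. Also $\langle v,Mb_j\rangle=\langle v,K_ab_j\rangle=0$, because $p_a(\sigma)v=0$ and $p_a(\sigma)b_j$ has finite support.

As in (5), $\operatorname{Re}\langle\tau,F\tau\rangle\ge c\,\mathcal E(\phi)$ for every $\tau$. Each $\tau_i$ is either $\phi(i)$ or a difference of consecutive values of $\phi/v$. So it is a bounded local functional of $\phi$ that vanishes on $v$, and (6) gives $\operatorname{Re}F\ge d^{-C}$. Consequently $|\chi^*F^{-1}\chi|\ge d^{-C}\ell$.

On the hyperplane, the first and last $m$ values of $\phi$ can be written as $R\tau$, where the rows of $R$ are bounded and supported near the respective ends. Inverting the form on the hyperplane gives
$$\Gamma=R\Big(F^{-1}-\frac{F^{-1}\chi\chi^*F^{-1}}{\chi^*F^{-1}\chi}\Big)R^*,$$
which proves (7).

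Now take $u,u'$ from fixed finite sets for which the $\alpha A_u$ and the $A_{u'}\beta$ are bases. By Schur complementation,
$$P(uwu')=P(u)P(w)P(u')\det\big(I-\Gamma(\Sigma_u\oplus\Sigma'_{u'})\big),$$
where the bounded $m\times m$ matrices $\Sigma_u$ and $\Sigma'_{u'}$ do not depend on $u'$ and $u$, respectively. If $\Gamma_2$ is dropped, the off-diagonal blocks have rank at most $\delta$. The determinant is then a sum of $1+\delta$ products of a function of $u$ and a function of $u'$, which gives the first bound. Dropping both off-diagonal blocks changes the determinant by at most $d^C\ell^{-2}$, which gives the second. □

Fix a large integer $t$. For $1\le i<\gamma_a$, put
$$x_{a,i}=\alpha\hat A^tD^i,\qquad y_{a,i}=D^i\hat A^t\beta.$$
Put also $x_{a,\gamma_a}=\alpha_a$ and $y_{a,\gamma_a}=\beta_a$. These vectors, together with $\alpha$ and $\beta$, are called *basic*.

LEMMA 2.4. *For a suitable $t$, all basic vectors $x,y$ and all words $w$ satisfy*
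$$xA_wy\ge(2+|w|)^{-C}P(w),$$
*except in the following two situations, where $xA_wy=0$:*

(Z1) *$x=\alpha_a$, $y=\beta_a$ and $\mathcal N_a(w)\ne0$;*

(Z2) *$x=x_{a,i}$, $y=y_{a,j}$, $i+j>\gamma_a$ and $w=a^s$ for some $s\ge0$.*

PROOF. The vanishing follows from Lemma 2.1 and $D^{\gamma+1}=0$. For $x\in\{\alpha,\alpha_a\}$ and $y\in\{\beta,\beta_b\}$, the inequality follows from Lemma 2.2(i) by passing to the limit. Here we use that $\delta(aawbb)=0$ unless $a=b$ and $\mathcal N_a(w)\ne0$.

The other cases rest on the following observation. Suppose that $\gamma\ge2$ and that a row vector $\xi$ satisfies
$$\xi\hat A^s\beta\ge\kappa s^{\gamma-1}\|\xi\|\qquad\text{for all }s\ge1\tag{8}$$
with some $\kappa>0$. Then, for $s$ beyond a threshold depending only on $f$ and $\kappa$,
$$\xi\hat A^sD^j\beta\asymp s^{-j}\,\xi\hat A^s\beta\qquad(1\le j<\gamma).\tag{9}$$
To prove this, take $\|\xi\|=1$ and write $\xi\hat A^s\beta=s^{\gamma-1}(es+e'+O(1/s))$. By (8), $e\ge0$, and $es+e'\ge\kappa/2$ for $s\ge s_0(\kappa)$. Hence $es\le2(es+e')$ for $s\ge2s_0$. The left side of (9) is the $j$th derivative of $es^\gamma+e's^{\gamma-1}$, up to $O(s^{\gamma-2-j})$, and (9) follows. The same holds with rows and columns exchanged.

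By symmetry, we may now assume that $x=x_{a,i}$ with $1\le i<\gamma_a$. Suppose first that $w=a^s$ and that $y$ is $y_{a,j}$ or $\beta$; in the latter case put $j=0$. Then $xA_wy$ is a fixed positive multiple of $G_a^s\,\alpha e^{(s+t')D}D^{i+j}\beta$ with $t'\ge t$. For large $t$ this is at least $cG_a^s$ unless $i+j>\gamma_a$, and (3) gives the claim.

If $z$ begins with $1-a$, then the column $A_z\beta$ satisfies the analogue of (8) with a fixed $\kappa$, by Lemma 2.2(ii) and (3). So if $z$ begins with $a^r(1-a)$, then
$$xA_z\beta\asymp\lambda P(a^tz),\qquad\lambda=(t+r)^{-i}G_a^{-t},\tag{10}$$
with constants independent of the large integer $t$. With Lemma 2.2(i), this settles the remaining cases where $y=\beta$ or, in the limit, $y=\beta_b$.

Finally, let $y=y_{b,j}$ with $j<\gamma_b$, and let $awb$ be nonconstant. Write $w=w'b^{r'}$, where $aw'$ ends in $1-b$, and put $\xi=xA_{w'}$. By (10),
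$$\xi A_b^s\beta\asymp\lambda P(a^tw'b^s)\qquad(s\ge1),$$
with $\lambda$ independent of $s$. Also $\|\xi\|\le C\lambda P(a^tw')$. This follows from (10) if $w'$ contains $1-a$, and from (3) and (4) otherwise. By Lemma 2.2(ii), $\xi$ satisfies (8) for the letter $b$, with $\kappa$ independent of $t$. For large $t$, (9) gives
$$xA_wy\asymp\lambda(t+r')^{-j}G_b^{-t}P(a^twb^t).$$
Lemma 2.2(i) completes the proof. □

**3. Proof of Theorem 1.3: an invariant cone.**

PROPOSITION 3.1. *There are a finitely generated convex cone $\mathcal C\subset E$ and an integer $N\ge1$ with the following properties. The cone contains $\alpha$ and is invariant under $A_0$ and $A_1$, and $\beta$ is nonnegative on it. Moreover,*
$$x\in\mathcal C,\ \ x\beta_1>0\quad\Longrightarrow\quad xA_1^N\in\operatorname{int}\mathcal C.\tag{11}$$

PROOF. Let $n$ be a large multiple of $q$. An error attached to a word $w$ is *negligible* if its norm is $O(e^{-cn}P(w))$. All words in Steps 1–3 have length at most $n^C$.

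*Step* 1: *runs.* Fix a letter $a$. Multiplication by $\hat A^q$ has spectral radius less than one on the span of the matrices $\hat A^{qj}(I-\Pi)$, $j\ge0$. In that span, take a polytope containing $I-\Pi$ and a neighborhood of $0$. The convex hull $\mathcal R$ of all its iterates is an invariant polytope. Define the *$a$-run matrices* to be

- the *short* matrices $A_a^j$, for $1\le j<n$;
- the *long* matrices $(\Pi+R)A_a^j$, for $n\le j<n+q$ and $R$ a vertex of $\mathcal R$;
- the *cutting* matrices $e^{nD}D^l$, for $1\le l\le\gamma$.

The cone that they generate is invariant under multiplication by $A_a$. This follows from (4), from $I-\Pi\in\mathcal R$, and from
$$(\Pi+R)\hat A^{n+q}=(\Pi+R\hat A^q)\hat A^n+\sum_{l\ge1}\frac{q^l}{l!}e^{nD}D^l.\tag{12}$$

We claim that each cutting matrix is a nonnegative combination of the products $y_{a,j}x_{a,i}$. Put $h(z)=\sum_{r=0}^{\gamma-1}(\alpha D^{\gamma-r}\beta)z^r$. Then
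$$D^lh(D)=\sum_{i+j=\gamma+l,\ 1\le i,j\le\gamma}(D^j\beta)(\alpha D^i).$$
Indeed, both sides vanish on $\ker D$, and they agree on $\beta,D\beta,\dots,D^{\gamma-1}\beta$, which span a complement of $\ker D$. For large $n$, the first $\gamma$ Taylor coefficients of $e^{(n-2t)z}/h(z)$ are positive, and the claim follows. The coefficient of $\beta_ax_{a,1}$ in $e^{nD}D$ is positive.

A *regular product* is a product, possibly empty, of short and long matrices whose letters alternate. Its *word* $w$ is obtained by replacing each factor by the corresponding $a^j$.

A regular product differs negligibly from $A_w$. To see this, expand in the errors of the long factors. By (2) and Lemma 2.2(i), the terms with $r$ errors have total norm at most $(n^C\theta^n)^rP(w)$.

*Step* 2: *splitting long products.* Put $d=3n$. In the word of a regular product, each subword of length $d$ contains each letter at least twice. For such a subword, $\mathcal N_a\ne0$ requires that $p_a$ have distinct roots and that the letters $1-a$ lie in one residue class modulo $q_a$. This cannot happen for both values of $a$: since $(q_0,q_1)\ne(2,2)$, the two classes would cover at most five of any six consecutive sites. Thus every such subword has $\delta\le1$.

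Choose $\ell_i=n^{C_i}$ for $i=0,1,2$, where the integers $C_0,C_1,C_2$ are taken sufficiently large in that order. A *block of type* 1 is a regular product of $\ell_1$ factors whose word has $\delta=1$. A *block of type* 0 is a regular product of $\ell_2$ factors that contains no block of type 1.

We write each block $U$, with word $w$, as a nonnegative combination of matrices of rank one. Errors are absorbed by the identity
$$yx+\sum_{l=1}^r\eta_l\xi_l=\frac1{2r}\sum_{l=1}^r\sum_\pm(y\pm\sqrt r\,\eta_l)(x\pm\sqrt r\,\xi_l).\tag{13}$$
For an error matrix $Z$, we can take $r\le\dim E$, with the $\eta_l$ in its column space and the $\xi_l$ in its row space, all of norm $O(\|Z\|^{1/2})$. We apply (13) after normalizing $x$ and $y$.

*Case* 1: *type* 0. Every subword of length $2n(\ell_1+2)$ has $\delta=0$. By Lemma 2.3, applied with this length, $U$ differs negligibly from $(A_w\beta)(\alpha A_w)/P(w)$. By (13), $U$ is a positive combination of products $YX$, where $X$ and $Y$ are negligible perturbations of $\alpha A_w$ and $A_w\beta$.

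*Case* 2: *type* 1. Suppose that $\mathcal N_a(w)\ne0$, and let $v,v'$ be the prefix and suffix of $w$ of length $\ell_0$. Let $\mathbf a$ be the matrix with rows $\alpha_a,\alpha$, and $\mathbf b$ the matrix with columns $\beta_a,\beta$. For $z\in\{v,v',w\}$, Lemma 2.1 gives
$$\mathbf aA_z\mathbf b=\begin{pmatrix}0&\lambda(z)\\ \rho(z)&P(z)\end{pmatrix},\qquad\lambda(z)=\alpha_aA_z\beta,\quad\rho(z)=\alpha A_z\beta_a.$$
We have
$$d^{-C}P(z)/|z|\le\lambda(z),\rho(z)\le d^CP(z)/|z|.\tag{14}$$
The lower bounds are Lemma 2.2(ii). The upper bounds then follow from $\lambda\rho\le Cs_1s_2$ and Lemma 2.3.

Each entry of $A_z-A_z\mathbf b(\mathbf aA_z\mathbf b)^{-1}\mathbf aA_z$ is a bordered determinant, of size $O(s_1s_2s_3)$, divided by $\lambda\rho$. It is therefore negligible. Applying this to $v$ and $v'$, we find that $U$ differs negligibly from
$$A_v\mathbf b\,(\mathbf aA_v\mathbf b)^{-1}(\mathbf aA_w\mathbf b)(\mathbf aA_{v'}\mathbf b)^{-1}\,\mathbf aA_{v'}.$$
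This matrix equals
$$\kappa_1(A_v\beta)(\alpha_aA_{v'})+\kappa_2(A_v\beta_a)(\alpha A_{v'})+\kappa_3(A_v\beta_a)(\alpha_aA_{v'}),\tag{15}$$
where
$$\kappa_1=\frac{\lambda(w)}{\lambda(v)\lambda(v')},\qquad\kappa_2=\frac{\rho(w)}{\rho(v)\rho(v')},$$
$$\kappa_3\,\rho(v)\lambda(v')=P(w)-\frac{\lambda(w)P(v)}{\lambda(v)}-\frac{\rho(w)P(v')}{\rho(v')}.$$
By (14) and the choice of $C_1$, we have $\kappa_3>0$. The first two terms of (15) have norm at least $n^{-C}P(w)$.

The error must be absorbed without destroying the zeros of Lemma 2.1. For $r$ modulo $q_a$, let $\mathcal F_r$ be the span of the vectors $A_z\beta_a$, over all words $z$ having the letter $1-a$ only at positions congruent to $r$. Then $\alpha_a\mathcal F_r=0$. For such a word $z$,
$$U'\mathcal F_{r-|z|}\subset\mathcal F_r\tag{16}$$
holds when $U'$ is $A_z$ or any regular product with word $z$. The reason is that a long matrix is a linear combination of powers of $A_a$ whose exponents are congruent to its length modulo $q$.

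Take the residue $r$ belonging to $w$. The difference $Z$ between $U$ and (15) maps $\mathcal F_{r-|w|}$ into $\mathcal F_r$. Let $Q$ be the orthogonal projection onto $\mathcal F_r$. Use (13) to absorb $(I-Q)Z$ into the first term of (15) and $QZ$ into the second. All perturbations are negligible. The perturbed versions of $A_v\beta_a$ lie in $\mathcal F_r$, and those of $\alpha_aA_{v'}$ annihilate $\mathcal F_{r-|w|}$.

*Step* 3: *positivity.* Let $\mathcal X$ and $\mathcal Y$ be the finite sets of rows and columns that are basic or were used in Step 2. Put $x^*=x_{1,1}$ if $\gamma_1\ge1$, and $x^*=\alpha_1$ otherwise. Add to $\mathcal X$ the vectors $x^*\pm e^{-n}\xi$, where $\xi$ runs through a fixed basis of $\{\xi:\xi\beta_1=0\}$. We claim that, for large $n$,
$$XUY\ge0\tag{17}$$
whenever $X\in\mathcal X$, $Y\in\mathcal Y$ and $U$ is a regular product of fewer than $\ell_2$ factors.

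Up to negligible errors, $X=xA_z$ and $Y=A_{z'}y$ with $x,y$ basic. Let $w$ be the concatenation of $z$, the word of $U$, and $z'$. Then $XUY-xA_wy$ is negligible. So Lemma 2.4 gives (17) unless (Z1) or (Z2) holds. In those situations $XUY$ is exactly zero, for the following reasons.

- Suppose that $w$ is a power of $a$. Then $z,z'$ are empty, $Y=y$, and $U$ is a polynomial in $A_a$, so $xUy=0$. If $X$ is a perturbation of $x^*$, then $y=\beta_1$, and the perturbation annihilates $Uy$.
- Suppose that $w$ contains $1-a$ and $p_a$ has a double root. Then $X=\alpha_a$ and $Y=\beta_a$, and $U$ is a linear combination of matrices of words with exactly one letter $1-a$. Lemma 2.1 applies.
- Suppose that $w$ contains $1-a$ and $p_a$ has distinct roots. By (16) and the end of Step 2, $UY$ lies in a space $\mathcal F_r$ that $X$ annihilates.

*Step* 4: *the cone.* Fix such an $n$. Let $\mathcal C$ be generated by the vectors $XU$, where $X\in\mathcal X$ and $U$ is a regular product containing no block. Such products have fewer than $\ell_2$ factors, so there are finitely many generators. By (17), $\beta$ and $\beta_1$ are nonnegative on $\mathcal C$.

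By Step 1, $XUA_a$ is a nonnegative combination of vectors $XU'L$. Here $L$ is an $a$-run matrix, and $U'$ is $U$ with its last factor removed if that factor has letter $a$. Either $XU'L$ is a generator, or $U'L$ ends in a cutting matrix or a block. In the latter event, Steps 1 and 2 and (17) express $XU'L$ as a nonnegative combination of elements of $\mathcal X$. Hence $\mathcal C$ is invariant.

It suffices to prove (11) for each generator $x=XU$ and all large $N$. If $\gamma_1=0$, then $x\hat A_1^N\to(x\beta_1)x^*$, which is an interior point by the definition of $\mathcal X$.

If $\gamma_1\ge1$, then (12) shows that the expansion of $xA_1^N$ contains $XU'e^{nD}D$ with a positive coefficient. Also $XU'\beta_1$ is a positive multiple of $x\beta_1$. By Step 1, $xA_1^N-\varepsilon x^*\in\mathcal C$ for some $\varepsilon>0$. So $xA_1^N$ stays in $\mathcal C$ under all small perturbations that annihilate $\beta_1$. Since $xA_1^N\beta_1>0$, it is an interior point. □

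**4. Proof of Theorem 1.3: the block factor.** We first record three properties of $\mathcal C$. Its elements are nonnegative functions on words, so $x\beta>0$ for every nonzero $x\in\mathcal C$. The point $\alpha$ is interior, because $\alpha=\sum_{|u|=j}\alpha A_u$ for each $j$ and the vectors $\alpha A_u$ span $E$. The invertible matrices $A_a$ preserve the interior.

*Step* 1: *renewal points.* Enlarge $E$ by new basis vectors $e_1,\dots,e_N$, and put $e_0=\alpha$. For $1\le i\le N$, set
$$e_iA_1=e_{i-1},\qquad e_iA_0=0,\qquad e_i\beta=e_i\beta_1=1.$$
Let $\eta$ be the reciprocal of a large integer, and define
$$B=\beta_1e_N,\qquad A_0'=\frac{A_0}{1-\eta},\qquad A_1'=\frac{A_1-\eta B}{1-\eta},\qquad A'=A_0'+A_1'.$$

Any product of $m$ factors from $\{A,B\}$ maps into the span of $e_0,\dots,e_N$. On that span, $A$ and $B$ preserve the sum of the coordinates, and any $N$ factors annihilate the vectors with sum zero. Hence
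$$(A')^{m+N}=\beta'\alpha',\qquad\text{where }\beta'=(A')^m\beta,\quad\alpha'=\alpha(A')^N.$$
Moreover $A'\beta'=\beta'$ and $\alpha'\beta_1=e_N\beta'=1$. For the same reason, the numbers
$$\mu_j(w)=e_NA'_w\beta_1,\qquad|w|=j,$$
sum to one for each $j$. Step 2 will show that they are nonnegative.

Declare the sites of $\mathbb Z$ to be *stars* independently with probability $\eta$. Put the letter $1$ at each star, and fill the gaps independently, using $\mu_j$ for a gap of length $j$. We claim that the result has law $\mathbf P^f$.

Condition on stars at $-r$ and $r$. Since $A_0=(1-\eta)A_0'$ and $A_1=(1-\eta)A_1'+\eta B$, the word between them has law $w\mapsto e_NA_w\beta_1$. Summing over its first $N$ and last $m$ letters gives $P$, by (2). The effect of the conditioning on a fixed interval tends to zero as $r\to\infty$, which proves the claim.

*Step* 2: *a cone for the gaps.* Choose $0<\varepsilon<1$ such that $\alpha A_1^i\pm\varepsilon\alpha\in\operatorname{int}\mathcal C$ for $1\le i\le N$. Let $\mathcal C'$ be generated by
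$$e_N,\qquad\alpha\pm\varepsilon e_i\quad(1\le i\le N),\qquad x(A_1')^j\quad(0\le j\le N),$$
where $x$ runs through the nonzero generators of $\mathcal C$. Each point of $\operatorname{int}\mathcal C$ has a neighborhood in the enlarged space, independent of $\eta$, that lies in $\mathcal C'$.

For small $\eta$, the functional $\beta'$ is positive on all these generators. The functional $\beta_1$ is nonnegative on them, since $x(A_1')^j\beta_1=(x\beta_1)(G_1^j+O(\eta))$.

We claim that, for small $\eta$,
$$\mathcal C'A'_w\subset\mathcal C'\qquad\text{whenever }|w|\ge N.\tag{18}$$
It suffices to consider $xA'_z$ with $N\le|z|<3N$, where $x$ is $e_N$, or $\alpha\pm\varepsilon e_i$, or a generator of $\mathcal C$. There are finitely many such pairs. If $xA_z\in\operatorname{int}\mathcal C$, continuity in $\eta$ proves the claim. This covers $x=\alpha\pm\varepsilon e_i$. It also covers $x=e_N$ when $z$ begins with $1^N$, and for other $z$ we have $e_NA'_z=0$.

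There remains the case $x\in\mathcal C$ with $xA_z\notin\operatorname{int}\mathcal C$. Follow $x$ along the runs of ones in $z$. At the start of a run of length at least $N$, the current vector annihilates $\beta_1$, by (11). It continues to do so throughout the run, so $B$ contributes nothing there. In a shorter run, the contributions of $B$ lie in the span of $e_1,\dots,e_N$ and are erased by the next zero. Hence $xA'_z=x'(A_1')^j$ with $x'\in\mathcal C$ and $j<N$. This proves (18).

It follows that $\mu_j\ge0$ for $j\ge N$. For $j<N$, the measure $\mu_j$ is the point mass at $1^j$.

Put $L=m+2N$. For small $\eta$, each generator of $\mathcal C'$ is sent into $\operatorname{int}\mathcal C'$ by some word of length $L$. Indeed, at $\eta=0$ the word $1^N$ sends it into $\mathcal C\setminus\{0\}$. By (2), a suitable word of length $m$ then makes its pairing with $\beta_1$ positive. Now apply (11) and continuity.

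*Step* 3: *independent hidden states.* Normalize the generators $x_s$ of $\mathcal C'$ by $x_s\beta'=1$. For $|w|\ge N$, choose numbers $H_w(s,s')\ge0$ with
$$x_sA'_w=\sum_{s'}H_w(s,s')x_{s'}.\tag{19}$$
Take all of them positive when the left side is an interior point. For each $j\ge N$, the matrix $\sum_{|w|=j}H_w$ is stochastic.

By Step 2, each $s$ has a word $w(s)$ of length $L$ for which the row $H_{w(s)}(s,\cdot)$ is positive. So $Q=\sum_{|w|=L}H_w$ is a positive matrix, and the rows of $Q^r$ converge to a positive probability vector $\pi$. Every row of $Q$ has barycenter $\alpha'$, by (19). Hence so do $\pi$ and the rows of $Q^r$.

Put $L'=N+rL$ for a large $r$. For a given length $j\ge L'$, split each word of that length into an initial piece followed by $r$ pieces of length $L$. Multiply the corresponding matrices $H$. The product still satisfies (19).

Let $\pi_s$ be the sum, over all words of length $j$, of row $s$ of this product. Then $\pi-\pi_s$ has barycenter zero and is uniformly small. When the initial state is $s$, modify the last factor by adding $\pi-\pi_s$ to each of the positive rows $H_{w(s')}(s',\cdot)$. This preserves (19) and, for large $r$, nonnegativity. It changes $\pi_s$ into $\pi$.

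We have obtained nonnegative matrices $\widetilde H_w$ that satisfy (19) and
$$\sum_{|w|=j}\widetilde H_w(s,s')=\pi(s')\qquad(j\ge L').\tag{20}$$

Now suppose that a gap is divided by markers into two or more pieces, each of length at least $L'$. Give the markers independent states with law $\pi$, and give the left end of the gap the state corresponding to $e_N$. Given the states, fill the pieces independently. Between states $s$ and $s'$, choose $w$ with probability $\widetilde H_w(s,s')/\pi(s')$. In the last piece, starting from state $s$, choose $w$ with probability $x_sA'_w\beta_1$.

These are probability distributions, by (20) and $\alpha'\beta_1=1$. Summing over the states and using (19) shows that the whole gap has law $\mu_j$, where $j$ is its length. This is true wherever the markers are.

*Step* 4: *local choice of stars and markers.* Give the sites independent uniform labels in $\{1,\dots,L'/\eta\}$. As a fixed function of the labels at $i-L',\dots,i-1$, choose a set $F_i$ of exactly $L'$ labels containing all of them. Make $i$ a star if its label belongs to $F_i$.

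Given all earlier labels, this event has probability $\eta$. So the stars are independent, as required in Step 1. Furthermore, two nonstars within distance $L'$ have different labels.

Go through the labels in increasing order. A site with the current label becomes a marker if there is no star and no earlier marker within distance $L'$. A marker at $i$ divides its gap between $i$ and $i+1$. The pieces of a divided gap then have length at least $L'$, and every site is within distance $L'$ of a star or a marker. Since there are finitely many rounds, each decision depends on the labels in a bounded window.

Fill the undivided gaps using $\mu_j$, and the divided gaps by Step 3, with further i.i.d. variables attached to the sites. Each letter depends on a bounded window. By Step 1, the result has law $\mathbf P^f$. This proves that (R) is sufficient. □

**5. Proofs of necessity and of Theorem 1.5.** Suppose that $X_i=h(Y_i,\dots,Y_{i+r})$ has law $\mathbf P^f$, where $r\ge1$ and the $Y_i$ are i.i.d. with law $\mu$. On $L^2(\mu^r)$, define
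$$(\mathsf T\phi)(y_1,\dots,y_r)=\int h(y_1,\dots,y_{r+1})\,\phi(y_2,\dots,y_{r+1})\,d\mu(y_{r+1}).$$
Define $\mathsf S$ in the same way with $h$ replaced by $1$. Then $P(1^n)=\langle1,\mathsf T^n1\rangle$. The operator $\mathsf T^r$ has a kernel with values in $[0,1]$. So it is compact, and $\|\mathsf T^{n+2r}\|\le P(1^n)$. The spectral radius of $\mathsf T$ is therefore the geometric mean $G$ of $f$.

For a compact positive operator on a Banach lattice with positive spectral radius, the eigenvalues of maximal modulus are roots of unity times the spectral radius [11, Section V.4]. Thus there is an integer $Q\ge1$ such that
$$G^{-Qj}\,\mathsf T^{Qj}=(\text{an operator-valued polynomial in }j)+O(\theta^j),\tag{21}$$
where the constants may now depend on $h$. Any multiple of $Q$ also works.

*Case* 1: *necessity in Theorem* 1.3. Suppose that (R) fails. After exchanging zeros and ones if necessary, $p_1$ has distinct roots $\zeta,\zeta'$ whose ratio is not a root of unity. Formula (1), the table and (3) did not use (R). They give
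$$G^{-n}P(1^n)=(\text{a polynomial in }n)+2\operatorname{Re}\big(\kappa(\zeta/\zeta')^n\big)+o(1).$$

We check that $\kappa\ne0$. Let $W$ be the spectral subspace of $T_1$ for $\zeta$ and the eigenvalues outside the circle, and let $W'$ be the complementary spectral subspace. Each is the solution space of a recurrence of order $m$ with nonzero roots. So neither contains a nonzero sequence vanishing at $m$ consecutive sites. For $W'$, this says that the initial vector in (1) has a nonzero component along $\Lambda^mW$. For $W$, it says that the final functional does not vanish on $\Lambda^mW$.

Thus $\kappa\ne0$, which contradicts (21). This completes the proof of Theorem 1.3. □

*Case* 2: *Theorem* 1.5. Here $f<1$, and $f=|p|^2/64$ with $p(z)=(z-1)^2(z-\omega)$ and $\omega=e^{2\pi i/\nu}$. Take $Q$ divisible by $\nu$. By Widom's theorem, $P(1^n)\sim cn^5G^n$. By (21) and the norm bound on $\mathsf T^n$, the nonnegative limits
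$$\psi=\lim\mathsf T^n1/P(1^n),\qquad\psi'=\lim(\mathsf T^*)^n1/P(1^n)$$
exist in $L^2$ along multiples of $Q$. Writing $*$ for an unspecified letter, we get
$$\Phi(j,l):=\lim_{n}\lim_{n'}\frac{P(1^n*1^{Qj}*1^{Ql}*1^{n'})}{P(1^n)P(1^{n'})\,G^{Q(j+l)}}=\int u_jv_l\,d\mu^r,\tag{22}$$
where
$$u_j=G^{-Qj}(\mathsf T^*)^{Qj}\mathsf S^*\psi'\ge0,\qquad v_l=G^{-Ql}\,\mathsf S\mathsf T^{Ql}\mathsf S\psi\ge0.$$

We now compute $\Phi$. Let $t_1<t_2<t_3$ be the unspecified sites, and let $\ell$ be the total length. By Jacobi's identity, the numerator in (22) is $P(1^\ell)$ times the principal minor of $M_{1^\ell}^{-1}$ at those sites.

Let $g$ be the causal inverse of the recurrence $p(\sigma)$. Thus $g(s)=0$ for $s<0$, and $g(s)=b_1s+b_2+b_3\omega^s$ for $s\ge0$, where $b_1b_3\ne0$. As $\ell\to\infty$,
$$M_{1^\ell}^{-1}(i,i')\longrightarrow64\sum_{s\ge1}g(i-s)\overline{g(i'-s)}.$$
This follows from the formula $\langle x,M^{-1}x\rangle=\sup_\phi|\langle x,\phi\rangle|^2/\langle\phi,M\phi\rangle$. Indeed, for finitely supported $\phi$ on the positive integers, the sequences $\sigma^{-3}p(\sigma)\phi$ are dense in $\ell^2$. A sequence orthogonal to all of them would solve a recurrence with unimodular roots, and so would be zero.

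By Cauchy–Binet, the minor tends to
$$64^3\sum_{1\le s_1<s_2<s_3}\big|\det[g(t_i-s_{i'})]\big|^2.$$
Let $\Delta(t)$ be the determinant with rows $(1,t_i,\omega^{t_i})$. When $s_3\le t_1$, the summand is a positive constant times $|\Delta(t)|^2|\Delta(s)|^2$. The sum of $|\Delta(s)|^2$ over these triples is the Gram determinant of $1,s,\omega^s$ on $[1,t_1]$, which is asymptotic to $n^5/12$.

There are only $O(n^2)$ other nonzero summands. Each is $O(n^2)$, because every column is an $O(n)$ multiple of $(1,1,1)$ plus a bounded vector. Since $t_2-t_1=1+Qj$ and $t_3-t_2=1+Ql$, we conclude that
$$\Phi(j,l)=c\,\big|(1+Qj)\omega-(1+Ql)\big|^2.$$
This is a quadratic polynomial. Its coefficient of $jl$ is $-2cQ^2\cos(2\pi/\nu)$, which is negative.

On the other hand, (21) gives polynomials $u(j)$ and $v(l)$, with coefficients in $L^2$, that approximate $u_j$ and $v_l$ with exponentially small errors. The errors tend to zero almost everywhere. So at almost every point, each of $u$ and $v$ is zero or has a positive leading coefficient. Letting $j$ and $l$ grow proportionally in (22) gives the polynomial identity
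$$\Phi(j,l)=\int u(j)v(l)\,d\mu^r.$$
Let $k$ be the essential maximum of $\deg u+\deg v$ over the points where both are nonzero. The terms of total degree $k$ in the integral have nonnegative coefficients, not all zero, and there are no terms of higher degree. So $k=2$, and the coefficient of $jl$ is nonnegative. This contradiction proves Theorem 1.5. □

We have not classified all trigonometric polynomials. Theorem 1.5 shows that a criterion covering six or more zeros must involve more than (R). The case of two antipodal pairs in degree above two also remains undecided. There the alternating word has $\delta=2$, so Step 2 of Section 3 does not apply. Finally, we do not know the least possible block length under (R).
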